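\documentclass[final]{elsarticle}
\usepackage[top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\trace}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}

\begin{frontmatter}

\title{\textbf{Lieb's Concavity Theorem as an Operator Inequality:\\ Supporting Affine Maps via Interpolation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(A,B)=(B^{q/2}K^*A^pKB^{q/2})^s$. In the whole range of exponents where $\trace F$ is jointly concave, we show that $F$ has a supporting affine map at every point, up to unitary conjugation. That is, given $(A_0,B_0)$, there is an explicit affine map $\Lambda$, equal to $F$ at $(A_0,B_0)$, such that $UF(A,B)U^*\preceq\Lambda(A,B)$ for all $(A,B)$ and an explicit unitary $U=U(A,B)$. This holds in every unital $C^*$-algebra, and with completely positive maps in place of $K$. We prove a reverse inequality in the convex range. For this function the result implies Huang's $k$-trace concavity theorem and Zhou's recent unitary-orbit inequalities, and it extends the latter beyond matrices and to conditional expectations. The tool is an operator form of the Stein--Hirschman inequality, which also gives a multivariate Golden--Thompson inequality for each individual eigenvalue. The ranges of exponents are optimal, and in the convex range complete positivity cannot be relaxed to positivity.
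\end{abstract}

\end{frontmatter}

\section{Introduction}

Lieb's concavity theorem \cite{Lieb} states that $\trace[K^*A^pKB^q]$ is jointly concave in positive matrices $A,B$ when $p,q\ge0$ and $p+q\le1$. Most of its later extensions are statements about the matrix
\begin{equation}\label{eq:FK}
F(A,B)=\big(B^{\frac q2}K^*A^pKB^{\frac q2}\big)^s .
\end{equation}
The exponents for which $\trace F$ is concave or convex were found by Epstein \cite{Epstein}, Ando \cite{Ando}, Carlen and Lieb \cite{CL}, Hiai \cite{Hiai1,Hiai2}, Carlen, Frank and Lieb \cite{CFL}, and finally Zhang \cite{Zhang}. Huang \cite{Huang} proved that $\trace_k[F]^{1/k}$ is jointly concave for $p,q\in[0,1]$ and $0\le s\le\frac1{p+q}$, where $\trace_k$ is the $k$th elementary symmetric polynomial of the eigenvalues. He later allowed any monotone concave symmetric function of the eigenvalues, for $s\ge1$ \cite{Huang2}.

The strongest result that we know of is due to Zhou \cite{Zhou}. For every convex combination $(A_0,B_0)=\sum_j\tau_j(A_j,B_j)$ of pairs of matrices, he showed that there are unitaries $U_j$ with
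\begin{equation}\label{eq:Zhou}
\sum_j\tau_j\,U_jF(A_j,B_j)U_j^*\ \preceq\ F(A_0,B_0)
\end{equation}
in the concave range, and with the opposite inequality in the convex range. He also allowed positive linear maps in place of $K$. His proof verifies the Horn inequalities by Schubert calculus and then applies a theorem of Fulton \cite{Fulton}. It is therefore finite dimensional, and it produces unitaries that depend on the entire convex combination.

In this paper we prove a tangent inequality that lies behind \eqref{eq:Zhou}. In the concave range, for every $(A_0,B_0)$ we construct an \emph{affine} map $\Lambda$ and a continuous unitary-valued map $U$ such that
\begin{equation}\label{eq:support}
\Lambda(A_0,B_0)=F(A_0,B_0),\qquad U(A,B)\,F(A,B)\,U(A,B)^*\ \preceq\ \Lambda(A,B)\quad\text{for all }(A,B).
\end{equation}
Averaging \eqref{eq:support} gives \eqref{eq:Zhou}, and we gain in three ways.
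\begin{itemize}
\item For matrices, all eigenvalues of $F$ are bounded at all points by the corresponding eigenvalues of one affine map. One function $U$ serves every convex combination with barycenter $(A_0,B_0)$. This property is strictly stronger than a unitary-orbit inequality (see Proposition \ref{prop:positive}).
\item The proof uses neither traces nor eigenvalues. So \eqref{eq:support} and \eqref{eq:Zhou} hold in every unital $C^*$-algebra, with unitaries from the algebra.
\item Convex combinations can be replaced by conditional expectations. For example, if $K=I$ and $s(p+q)=1$, then for $A,B$ on a tensor product there is a unitary $U$ with
\[\trace_2\big[UF(A,B)U^*\big]\preceq F(\trace_2A,\trace_2B),\]
where $\trace_2$ is the partial trace.
\end{itemize}

We use the holomorphic families of \cite{Huang}, which go back to \cite{Lieb}. There, as in the work of Sutter, Berta and Tomamichel \cite{SBT}, the Stein--Hirschman inequality \cite{Hirschman,Stein} is applied to a scalar function of the family. We apply the Poisson formula to the operators themselves. This gives an interpolation inequality in the operator order (Theorem \ref{thm:interp}), which we have not found in the literature.

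Our results have two limitations. First, we need completely positive maps, whereas \cite{Zhou} needs only positive ones. In the convex range we show that this is unavoidable; in the concave range we do not know. Second, in the convex range we get exact unitaries for matrices and finite von Neumann algebras, but in a general $C^*$-algebra we get either contractions, or unitaries with an arbitrarily small error. An error of the same kind appears in the $C^*$-algebraic form \cite{AAP} of Thompson's triangle inequality \cite{Thompson}.

\subsection*{Outline}
Section \ref{sec:not} fixes the notation. Section \ref{sec:main} contains the main theorems, the interpolation inequality, the proofs and some corollaries. Section \ref{sec:other} treats the Golden--Thompson inequality and the sharpness of the results. The passage from contractions to unitaries is in the appendix.

\section{Notations and preliminaries}\label{sec:not}

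\subsection{General conventions}
Throughout, $\fA,\fA_1,\fA_2$ are unital $C^*$-algebras; little of the argument is lost by taking them to be matrix algebras $\mathbf M_n$. We write $\preceq$ for the operator order and $\fA^{++}$ for the positive invertible elements. We put $|y|=(y^*y)^{1/2}$, and $W^\sharp=(W^*)^{-1}$ for invertible $W$. An invertible $y$ has the \emph{unitary part} $y|y|^{-1}\in\fA$. An \emph{affine} map is a self-adjoint constant plus a bounded real-linear map between self-adjoint parts. Continuity refers to the norm. For a Hermitian matrix $X$, the vector $\lambda(X)$ lists the eigenvalues $\lambda_j(X)$ in decreasing order.

We regard $\fA$ as a unital subalgebra of some $B(\mathcal H)$. An \emph{$\fA$-module} is a closed subspace $\cE\subset B(\mathcal H,\mathcal K)$ with $\cE\fA\subset\cE$ and $\cE^*\cE\subset\fA$; an example is $\fA$ itself. By Stinespring's theorem \cite{Stinespring}, a completely positive map $\Theta:\fA_1\to\fA$ has the form $\Theta(a)=V^*\pi(a)V$ with $\pi$ a unital representation. The closed span of $\pi(\fA_1)V\fA$ is then an $\fA$-module, which we call the module of $\Theta$.

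\subsection{The function and its ranges of exponents}
Let $\Phi:\fA_1\to\fA$ and $\Psi:\fA_2\to\fA$ be completely positive, with $\Phi(1)$ and $\Psi(1)$ invertible. For $(p,q)\neq(0,0)$ and $s\ne0$ we consider
\begin{equation}\label{eq:F}
F(\omega)=\big(\Psi(B^q)^{\frac12}\,\Phi(A^p)\,\Psi(B^q)^{\frac12}\big)^s,\qquad \omega=(A,B)\in\cD:=\fA_1^{++}\times\fA_2^{++}.
\end{equation}
The choice $\Phi(A)=K^*AK$, $\Psi=\mathrm{id}$ gives \eqref{eq:FK}. The ranges of exponents are:
\begin{itemize}
\item[(R1)] $p,q\in[0,1]$ or $p,q\in[-1,0]$, and $0<s(p+q)\le1$;
\item[(R2)] $p,q\in[0,1]$ or $p,q\in[-1,0]$, and $s(p+q)<0$;
\item[(R3)] one of $p,q$ is in $[1,2]$, the other is in $[-1,0]$, $p+q>0$, and $s(p+q)\ge1$.
\end{itemize}
We call (R1) the \emph{concave range}, and the union of (R2) and (R3) the \emph{convex range}.

\subsection{Elementary facts}
We use the following standard facts; see \cite{Bhatia} for the last one.
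\begin{itemize}
\item[(F1)] For $X\succeq0$ the map $y\mapsto y^*Xy$ is operator convex. The same holds for averages over a probability measure.
\item[(F2)] If $\left(\begin{smallmatrix}P&D^*\\ D&Q\end{smallmatrix}\right)\succeq0$ and $P$ is invertible, then $Q\succeq DP^{-1}D^*$.
\item[(F3)] If $\|y^{-1}\|\le1/\alpha$ and $\|y'\|\le\alpha-\gamma$ with $\gamma>0$, then $y-y'$ is invertible and $\|(y-y')^{-1}\|\le1/\gamma$.
\item[(F4)] The power $t^\sigma$ is operator increasing and operator concave for $\sigma\in(0,1]$. It is operator decreasing and operator convex for $\sigma\in[-1,0)$.
\end{itemize}

\begin{lemma}\label{lem:unitary}
Let $X\in\fA^{++}$, and let $e\in\fA$ be invertible with $\|e^{-1}\|\le1$. If $U$ is the unitary part of $e^*X^{1/2}$, then $UXU^*\preceq e^*Xe$.
\end{lemma}
\begin{proof}
With $y=e^*X^{1/2}$ we have $e^*Xe=yy^*=Uy^*yU^*=UX^{1/2}ee^*X^{1/2}U^*$, and $ee^*\succeq1$.
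\end{proof}

\section{Supporting affine maps}\label{sec:main}

\subsection{Main Theorems}

\begin{thm}[Concave range]\label{thm:concave}
Let $(p,q,s)$ be in the concave range, and let $\omega_0\in\cD$. There are an affine map $\Lambda$ and a continuous map $U$ from $\cD$ to the unitary group of $\fA$ such that $\Lambda(\omega_0)=F(\omega_0)$, $U(\omega_0)=1$ and
\[U(\omega)F(\omega)U(\omega)^*\preceq\Lambda(\omega)\qquad\text{for all }\omega\in\cD.\]
If $s(p+q)=1$, then $\Lambda$ is linear and completely positive.
\end{thm}

\begin{thm}[Convex range]\label{thm:convex}
Let $(p,q,s)$ be in the convex range, and let $\omega_0\in\cD$. There are an affine map $\Lambda$ and a continuous map $C:\cD\to\fA$ with $\|C\|\le1$ such that $\Lambda(\omega_0)=F(\omega_0)$, $C(\omega_0)=1$ and
\[\Lambda(\omega)\preceq C(\omega)^*F(\omega)C(\omega)\qquad\text{for all }\omega\in\cD.\]
Moreover, for all $\omega\in\cD$ and $\varepsilon>0$ there is a unitary $U\in\fA$ with $\Lambda(\omega)\preceq UF(\omega)U^*+\varepsilon$. If $\fA$ is a matrix algebra or a finite von Neumann algebra, one can take $\varepsilon=0$.
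\end{thm}

\begin{thm}\label{thm:exp}
Let $\Theta:\fA_1\to\fA$ be unital and completely positive, and let $H\in\fA$ be self-adjoint. Then the conclusion of Theorem \ref{thm:concave} holds, with a completely positive linear $\Lambda$, for
\[A\ \longmapsto\ \exp\big(H+\Theta(\log A)\big),\qquad A\in\fA_1^{++}.\]
\end{thm}

Theorem \ref{thm:exp} covers the multivariate function $\exp(H+\sum_jp_j\log A_j)$ of \cite[Theorem 3.3]{Huang}, where $p_j\ge0$ and $\sum_jp_j\le1$. To see this, take $\Theta(A_1,\dots,A_m,a)=\sum_jp_jA_j+(1-\sum_jp_j)a$ and fix $a=1$. The restricted map $\Lambda$ is then affine.

\subsection{Operator Interpolation}

Let $\cS=\{z\in\bC:0\le\mathrm{Re}\,z\le1\}$. As in \cite{SBT,Huang}, we use the probability densities
\[\beta_\theta(t)=\frac{\sin\pi\theta}{2\theta(\cosh\pi t+\cos\pi\theta)}\quad(0<\theta<1),\qquad \beta_0(t)=\frac{\pi}{2(\cosh\pi t+1)},\]
and we let $\beta_1$ be the unit mass at $0$. Integrals in $t$ are over $\bR$. If $g:\cS\to\fA$ is bounded, continuous, and holomorphic in the interior, then the Poisson formula for the strip reads
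\begin{equation}\label{eq:poisson}
g(\theta)=(1-\theta)\int\beta_{1-\theta}(t)\,g(it)\,dt+\theta\int\beta_\theta(t)\,g(1+it)\,dt,\qquad\theta\in[0,1].
\end{equation}
This follows from the scalar formula by applying bounded linear functionals.

Let $\cE$ be an $\fA$-module. We call $G:\cS\to\cE$ \emph{admissible} if it is bounded, continuous, holomorphic in the interior, and $\|G(it)\|\le1$ for all real $t$. We put
\[M_\theta(G)=\int\beta_\theta(t)\,|G(1+it)|^2\,dt\ \in\fA .\]

\begin{lemma}\label{lem:split}
Let $G$ be admissible, let $\theta\in[0,1]$, and suppose that $|G(\theta)|$ is invertible. Let $X\in\fA^{++}$ and $W\in\fA$ satisfy $W^*X^\theta W\preceq|G(\theta)|^2$. Then there are $c,e\in\fA$ with
\begin{equation}\label{eq:split}
W=(1-\theta)c+\theta e,\qquad\|c\|\le1,\qquad e^*Xe\preceq M_\theta(G).
\end{equation}
\end{lemma}
\begin{proof}
Put $u=G(\theta)|G(\theta)|^{-2}W^*X^{\theta/2}\in\cE$. The hypothesis says that $y=X^{\theta/2}W|G(\theta)|^{-1}$ is a contraction. Since $u^*u=yy^*$, we have $\|u\|\le1$. Also $u^*G(\theta)=X^{\theta/2}W$. Hence the $\fA$-valued function $g(z)=X^{-z/2}u^*G(z)$ satisfies $g(\theta)=W$. Define
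\begin{equation}\label{eq:ce}
c=\int\beta_{1-\theta}(t)\,g(it)\,dt,\qquad e=\int\beta_\theta(t)\,g(1+it)\,dt .
\end{equation}
Formula \eqref{eq:poisson} gives the decomposition of $W$. Each $g(it)$ is a contraction, so $\|c\|\le1$. By (F1),
\[e^*Xe\preceq\int\beta_\theta(t)\,G(1+it)^*uu^*G(1+it)\,dt\preceq M_\theta(G).\qedhere\]
\end{proof}

\begin{thm}[Operator Stein--Hirschman inequality]\label{thm:interp}
Let $G$ be admissible.
\begin{itemize}
\item[(i)] If $\theta\in(0,1]$ and $|G(\theta)|$ is invertible, there is a unitary $U\in\fA$ with
\[U\,|G(\theta)|^{\frac2\theta}\,U^*\preceq\int\beta_\theta(t)\,|G(1+it)|^2\,dt .\]
\item[(ii)] If $|G(\theta)|^{2/\theta}$ converges to an invertible $X$ as $\theta\searrow0$, then $UXU^*\preceq M_0(G)$, where $U$ is the unitary part of $e^*X^{1/2}$ and
\[e=\int\beta_0(t)\,X^{-\frac{1+it}2}G(0)^*G(1+it)\,dt .\]
\end{itemize}
\end{thm}
\begin{proof}
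(i) Apply Lemma \ref{lem:split} with $W=1$ and $X_\theta=|G(\theta)|^{2/\theta}$, and call the resulting elements $c_\theta,e_\theta$. Then $\theta e_\theta=1-(1-\theta)c_\theta$, so $\|e_\theta^{-1}\|\le1$ by (F3). Lemma \ref{lem:unitary} gives the claim.

(ii) As $\theta\searrow0$ we have $|G(\theta)|=X_\theta^{\theta/2}\to1$. So the element $u=G(\theta)|G(\theta)|^{-1}$ in the proof of Lemma \ref{lem:split} tends to $G(0)$. Further, $\beta_\theta\to\beta_0$ pointwise and $\beta_\theta(t)\le\pi e^{-\pi|t|}$ for $\theta\le\frac12$. By dominated convergence, $e_\theta\to e$ and $M_\theta(G)\to M_0(G)$. The uniform bound $\|e_\theta^{-1}\|\le1$ shows that $e$ is invertible with $\|e^{-1}\|\le1$. In the limit $e^*Xe\preceq M_0(G)$, and Lemma \ref{lem:unitary} applies.
\end{proof}

\subsection{Proof of Main Results}

We first apply Lemma \ref{lem:split} to a family $G$ for which $M_\theta(G)$ is linear in the variable. The family is that of \cite[Lemma 3.1]{Huang}. The resulting map $\Gamma$ resembles the averaged rotated Petz maps of \cite{JRSWW}.

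\begin{lemma}\label{lem:key}
Let $\Theta:\fA_1\to\fA$ be completely positive, $\theta\in[0,1]$, $A_0\in\fA_1^{++}$ and $X_0\in\fA^{++}$. Let $P$ be one of the two maps
\[P(A)=\Theta(A^\theta),\qquad P(A)=\Theta(A^{-\theta})^{-1},\]
assumed to take values in $\fA^{++}$, and suppose that $P(A_0)=X_0^\theta$. Then there is a completely positive $\Gamma:\fA_1\to\fA$ with $\Gamma(A_0)=X_0$ and the following property. Whenever $A\in\fA_1^{++}$, $X\in\fA^{++}$ and $W\in\fA$ satisfy $W^*X^\theta W\preceq P(A)$, we have
\[W=(1-\theta)c+\theta e,\qquad\|c\|\le1,\qquad e^*Xe\preceq\Gamma(A).\]
Here $c,e$ depend continuously on $(A,X,W)$, and $c=e=1$ at $(A_0,X_0,1)$.
\end{lemma}
\begin{proof}
First let $P(A)=\Theta(A^\theta)$. Write $\Theta=V^*\pi(\cdot)V$ and define, in the module of $\Theta$,
\[G_A(z)=\pi\big(A^{\frac z2}A_0^{\frac{\theta-z}2}\big)\,V\,X_0^{\frac{z-\theta}2}.\]
The operator $u_0=\pi(A_0^{\theta/2})VX_0^{-\theta/2}$ is an isometry because $\Theta(A_0^\theta)=X_0^\theta$. Each $G_A(it)$ is $u_0$ multiplied by a unitary on either side, so $G_A$ is admissible. We have $|G_A(\theta)|^2=\Theta(A^\theta)$ and $M_\theta(G_A)=\Gamma(A)$, where
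\begin{equation}\label{eq:Gamma}
\Gamma(a)=\int\beta_\theta(t)\,X_0^{\frac{1-\theta-it}2}\,\Theta\Big(A_0^{\frac{\theta-1+it}2}\,a\,A_0^{\frac{\theta-1-it}2}\Big)\,X_0^{\frac{1-\theta+it}2}\,dt .
\end{equation}
This map is completely positive and $\Gamma(A_0)=X_0$. Lemma \ref{lem:split} gives $c$ and $e$, and their continuity follows from \eqref{eq:ce} by dominated convergence. At $(A_0,X_0,1)$ we have $G_{A_0}(z)=u_0X_0^{z/2}$ and $u=u_0$, so $g\equiv1$ and $c=e=1$.

The second case reduces to the first by a device also used in \cite{Zhou}. Let $P(A)=\Theta(A^{-\theta})^{-1}$ and put $\widetilde\Theta(a)=X_0^\theta\,\Theta(A_0^{-\theta}aA_0^{-\theta})\,X_0^\theta$. Then $\widetilde\Theta(A_0^\theta)=X_0^\theta$. Apply $\Theta$ and then (F2) to
\[\begin{pmatrix}A^{-\theta}&A_0^{-\theta}\\ A_0^{-\theta}&A_0^{-\theta}A^\theta A_0^{-\theta}\end{pmatrix}\succeq0 .\]
This gives $P(A)\preceq\widetilde\Theta(A^\theta)$, so the first case applies to $\widetilde\Theta$.
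\end{proof}

Next we bring $F$ to a normal form. Let $\gamma=p+q$, which is nonzero in all three ranges, and put
\[X=X(\omega)=\big(\Psi(B^q)^{\frac12}\Phi(A^p)\Psi(B^q)^{\frac12}\big)^{\frac1\gamma},\qquad T=T(\omega)=X^{\frac q2}\Psi(B^q)^{-\frac12}.\]
Then $F=X^{s\gamma}$, $\Phi(A^p)=T^*X^pT$ and $\Psi(B^q)=T^{-1}X^qT^\sharp$. For matrices, $T^{-1}$ is an optimizer in Zhang's variational formula \cite{Zhang}. Let $X_0,T_0$ be the values at $\omega_0=(A_0,B_0)$, and set
\[W=TT_0^{-1},\qquad\Phi_0=T_0^\sharp\,\Phi(\cdot)\,T_0^{-1},\qquad\Psi_0=T_0\,\Psi(\cdot)\,T_0^* .\]
The maps $\Phi_0,\Psi_0$ are completely positive and do not depend on $\omega$. We have
\begin{equation}\label{eq:normal}
\Phi_0(A^p)=W^*X^pW,\qquad\Psi_0(B^q)=(W^\sharp)^*X^qW^\sharp .
\end{equation}
Both $X$ and $W$ are continuous in $\omega$, and $W(\omega_0)=1$.

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:concave}}]
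\emph{Step 1: $s\gamma=1$.} Put $a=|p|$ and $b=|q|$. If $p,q\ge0$, we apply Lemma \ref{lem:key} to the two identities in \eqref{eq:normal}. If $p,q\le0$, we apply it to their inverses
\begin{equation}\label{eq:inverse}
\Phi_0(A^p)^{-1}=(W^\sharp)^*X^{-p}W^\sharp,\qquad\Psi_0(B^q)^{-1}=W^*X^{-q}W .
\end{equation}
In either case we get completely positive maps $\Gamma_1,\Gamma_2$ with $\Gamma_1(A_0)=\Gamma_2(B_0)=X_0$, and decompositions of $W$ and $W^\sharp$. Their sum is
\[W+W^\sharp=(1-a)c_1+(1-b)c_2+ae_1+be_2,\]
where $\|c_1\|,\|c_2\|\le1$, $e_1^*Xe_1\preceq\Gamma_1(A)$ and $e_2^*Xe_2\preceq\Gamma_2(B)$. Define
\begin{equation}\label{eq:Lambda1}
e=\frac{ae_1+be_2}{a+b},\qquad\Lambda_1(A,B)=\frac{a\,\Gamma_1(A)+b\,\Gamma_2(B)}{a+b}.
\end{equation}
Then $\Lambda_1(\omega_0)=X_0$, and $e^*Xe\preceq\Lambda_1(\omega)$ by (F1).

If $w$ is the unitary part of $W$, then $W+W^\sharp=w(|W|+|W|^{-1})$. Hence $\|(W+W^\sharp)^{-1}\|\le\frac12$. The element $(a+b)e$ differs from $W+W^\sharp$ by an element of norm at most $2-(a+b)$. By (F3), $e$ is invertible and $\|e^{-1}\|\le1$. Lemma \ref{lem:unitary} now gives
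\begin{equation}\label{eq:homog}
UXU^*\preceq\Lambda_1(\omega),
\end{equation}
where $U$ is the unitary part of $e^*X^{1/2}$. It is continuous in $\omega$, and $U(\omega_0)=1$ because $e=1$ at $\omega_0$.

\emph{Step 2: $\sigma=s\gamma\in(0,1)$.} Let $\ell_\sigma$ be the affine map tangent to $Y\mapsto Y^\sigma$ at $X_0$. By \eqref{eq:homog} and (F4),
\[UX^\sigma U^*\preceq\Lambda_1(\omega)^\sigma\preceq\ell_\sigma(\Lambda_1(\omega)).\]
So $\Lambda=\ell_\sigma\circ\Lambda_1$ has the required properties.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:convex}}]
We construct $\Lambda$ and $C$. The statements about unitaries then follow from Lemma \ref{lem:app} in the appendix.

\emph{Step 1: range (R2) with $\sigma=s\gamma\in[-1,0)$.} By \eqref{eq:homog} and (F4), $UX^\sigma U^*\succeq\Lambda_1(\omega)^\sigma\succeq\ell_\sigma(\Lambda_1(\omega))$. We take $\Lambda=\ell_\sigma\circ\Lambda_1$ and $C=U^*$.

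\emph{Step 2: range (R3) with $s\gamma=1$.} The normal form \eqref{eq:normal} is symmetric in its two identities, so we may assume $p\in[1,2]$ and $q\in[-1,0]$. Put $r=2-p$ and $b=-q$. Then $r,b\in[0,1]$ and $\gamma=2-r-b$. Lemma \ref{lem:key}, applied to the second identity in \eqref{eq:inverse}, gives
\[W=(1-b)c_2+be_2,\qquad\|c_2\|\le1,\qquad e_2^*Xe_2\preceq\Gamma_2(B).\]
To treat the variable $A$, define
\[D(a)=X_0^{1-p}\,\Phi_0(A_0^{p-1}a),\qquad\Theta(a)=X_0^{1-p}\,\Phi_0(A_0^{p-1}aA_0^{p-1})\,X_0^{1-p}.\]
Then $D$ is linear, $D(A_0)=X_0$, $\Theta$ is completely positive, and $\Theta(A_0^r)=X_0^r$. Since $p+r=2$,
\[\begin{pmatrix}A^p&AA_0^{p-1}\\ A_0^{p-1}A&A_0^{p-1}A^rA_0^{p-1}\end{pmatrix}\succeq0,\qquad\text{and hence}\qquad\begin{pmatrix}\Phi_0(A^p)&D(A)^*\\ D(A)&\Theta(A^r)\end{pmatrix}\succeq0 .\]
Define $W_1$ by $D(A)=W_1^*XW$. It is continuous in $\omega$ and equals $1$ at $\omega_0$. By (F2) and \eqref{eq:normal},
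\[\Theta(A^r)\succeq D(A)\,(W^*X^pW)^{-1}D(A)^*=W_1^*X^rW_1 .\]
Lemma \ref{lem:key} therefore gives
\[W_1=(1-r)c_1+re_1,\qquad\|c_1\|\le1,\qquad e_1^*Xe_1\preceq\Gamma_1(A).\]
Now set
\begin{equation}\label{eq:Lambda2}
\Lambda(A,B)=\frac{D(A)+D(A)^*-r\,\Gamma_1(A)-b\,\Gamma_2(B)}{\gamma},\qquad C=\frac{(1-r)c_1+(1-b)c_2}{\gamma}.
\end{equation}
Then $\|C\|\le1$, $C(\omega_0)=1$ and $\Lambda(\omega_0)=X_0$. The element $Y=\frac12(W_1+W)$ is the convex combination $\frac r2e_1+\frac b2e_2+\frac\gamma2C$. Using (F1) in the second line, we obtain
\begin{align*}
D(A)+D(A)^*&=2Y^*XY-\tfrac12(W_1-W)^*X(W_1-W)\\
&\preceq r\,e_1^*Xe_1+b\,e_2^*Xe_2+\gamma\,C^*XC\\
&\preceq r\,\Gamma_1(A)+b\,\Gamma_2(B)+\gamma\,C^*XC .
\end{align*}
This is the inequality $\Lambda(\omega)\preceq C^*XC$.

\emph{Step 3: higher powers.} It remains to pass from a function $Y=Y(\omega)$ treated above to $Y^\kappa$ with $\kappa>1$. Taking $Y=X^{-1}$ will complete (R2), and taking $Y=X$ will complete (R3). Suppose that $\Lambda\preceq C^*YC$, with $\Lambda(\omega_0)=Y(\omega_0)=Y_0$ and $C(\omega_0)=1$. Apply \eqref{eq:poisson} with $\theta=1/\kappa$ to $g(z)=Y^{\kappa z/2}CY_0^{\kappa(1-z)/2}$. This gives
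\[Y^{\frac12}CY_0^{\frac{\kappa-1}2}=(1-\theta)\,c\,Y_0^{\frac\kappa2}+\theta\,Y^{\frac\kappa2}C',\]
where $c$ and $C'$ are the averages of $Y^{i\kappa t/2}CY_0^{-i\kappa t/2}$ against $\beta_{1-\theta}$ and $\beta_\theta$ respectively. Both are contractions, $C'$ is continuous, and $C'(\omega_0)=1$. By (F1),
\[Y_0^{\frac{\kappa-1}2}\,C^*YC\,Y_0^{\frac{\kappa-1}2}\preceq(1-\theta)Y_0^\kappa+\theta\,C'^*Y^\kappa C'.\]
Hence the affine map $\Lambda'=\kappa\,Y_0^{(\kappa-1)/2}\Lambda\,Y_0^{(\kappa-1)/2}-(\kappa-1)Y_0^\kappa$ satisfies $\Lambda'\preceq C'^*Y^\kappa C'$ and $\Lambda'(\omega_0)=Y_0^\kappa$.
\end{proof}

Two special cases of these arguments are familiar for matrices. For $p=q=1$, inequality \eqref{eq:homog} is the arithmetic--geometric mean inequality of Bhatia and Kittaneh \cite{BK}. Step 3 is akin to Ando's matrix Young inequality \cite{AndoYoung} and to the Jensen inequalities of Aujla and Bourin \cite{AB}.

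\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:exp}}]
Write $\Theta=V^*\pi(\cdot)V$, where $V$ is an isometry, and let $X_0=\exp(H+\Theta(\log A_0))$. The family $G_A(z)=\pi(A^{z/2}A_0^{-z/2})VX_0^{z/2}$ is admissible. As $\theta\searrow0$,
\[|G_A(\theta)|^2=1+\theta\big(\log X_0+\Theta(\log A-\log A_0)\big)+O(\theta^2).\]
So $|G_A(\theta)|^{2/\theta}$ tends to $X=\exp(H+\Theta(\log A))$. Moreover $M_0(G_A)=\Gamma(A)$, with $\Gamma$ given by \eqref{eq:Gamma} at $\theta=0$, and $\Gamma(A_0)=X_0$. Theorem \ref{thm:interp}(ii) gives $UXU^*\preceq\Gamma(A)$. The element $e$ in that theorem is continuous in $A$ and equals $1$ at $A_0$, so the same is true of $U$.
\end{proof}

\subsection{Some Corollaries}

\begin{corollary}[Jensen's inequality]\label{cor:jensen}
Let $\omega_0\in\cD$, and let $U$ and $C$ be the maps of Theorems \ref{thm:concave} and \ref{thm:convex}. For every compactly supported probability measure $\mu$ on $\cD$ with barycenter $\omega_0$,
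\[\int UFU^*\,d\mu\preceq F(\omega_0)\quad\text{(concave range)},\qquad F(\omega_0)\preceq\int C^*FC\,d\mu\quad\text{(convex range)}.\]
If $\mu$ has finite support, the contractions can be replaced by unitaries up to an arbitrarily small error. There is no error when $\fA$ is a matrix algebra or a finite von Neumann algebra.
\end{corollary}
\begin{proof}
Since $\Lambda$ is affine, $\int\Lambda\,d\mu=\Lambda(\omega_0)=F(\omega_0)$.
\end{proof}

For matrices and completely positive maps, this contains Zhou's inequality \eqref{eq:Zhou} and its convex counterpart. The next corollary is the matrix form of the main theorems. We write $\Lambda_{\omega_0}$ for the affine map attached to $\omega_0$.

\begin{corollary}[Envelope formula]\label{cor:envelope}
Let $\fA=\mathbf M_d$. In the concave range,
\[\lambda_j(F(\omega))=\min_{\omega_0\in\cD}\lambda_j\big(\Lambda_{\omega_0}(\omega)\big),\qquad1\le j\le d,\]
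and $\omega_0=\omega$ attains the minimum for all $j$ at once. In the convex range the same holds with a maximum.
\end{corollary}
\begin{proof}
Eigenvalues are unitarily invariant and monotone in the operator order.
\end{proof}

Let $\phi$ be unitarily invariant, monotone and concave on the positive matrices. In the concave range, $\phi\circ F=\min_{\omega_0}\phi\circ\Lambda_{\omega_0}$ is then a minimum of concave functions. The choice $\phi=\trace_k[\cdot]^{1/k}$ gives the main theorem of \cite{Huang}. Singular $A,B$ and arbitrary rectangular $K$ are reached by continuity, using $\Phi(A)=K^*AK+\varepsilon\,\trace[A]I$.

\begin{corollary}[Conditional expectations]\label{cor:cond}
Let $\mathbb E:\fA\to\fB$ be a conditional expectation onto a $C^*$-subalgebra containing $1$. Let $F$ be given by \eqref{eq:FK}, where $K\in\fB$ and $K^*K$ is invertible, and let $A,B\in\fA^{++}$. In the concave range there is a unitary $U\in\fA$ with
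\[\mathbb E\big[UF(A,B)U^*\big]\preceq F(\mathbb EA,\mathbb EB).\]
In the convex range there is a contraction $C$ with $F(\mathbb EA,\mathbb EB)\preceq\mathbb E[C^*F(A,B)C]$, and for matrices $C$ can be taken unitary. For self-adjoint $H\in\fB$ there is a unitary $U\in\fA$ with
\[\mathbb E\big[U\exp(H+\log A)U^*\big]\preceq\exp(H+\log\mathbb EA).\]
\end{corollary}
\begin{proof}
Take $\omega_0=(\mathbb EA,\mathbb EB)$. Then $X_0$ and $T_0$ lie in $\fB$. By \eqref{eq:Gamma}, \eqref{eq:Lambda1} and \eqref{eq:Lambda2}, the map $\Lambda$ is built from constants in $\fB$ and integrals of maps $a\mapsto b_1ab_2$ with $b_1,b_2\in\fB$. This remains true after composition with $\ell_\sigma$, by the Cauchy integral formula, and after Step 3. Since $\mathbb E$ is a $\fB$-bimodule map,
\[\mathbb E[\Lambda(A,B)]=\Lambda(\mathbb EA,\mathbb EB)=F(\mathbb EA,\mathbb EB).\]
Now apply $\mathbb E$ to the inequalities of Theorems \ref{thm:concave} and \ref{thm:convex}. The last assertion follows in the same way from Theorem \ref{thm:exp}.
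\end{proof}

For $s(p+q)=1$ the function $F$ is homogeneous of order one, so the normalized partial trace gives the inequality stated in the introduction. With $K=I$ and $(p,q,s)=(\frac\alpha z,\frac{1-\alpha}z,z)$, the trace of that inequality and of its convex counterpart is the monotonicity of the $\alpha$--$z$ R\'enyi divergences under partial traces \cite{Zhang}.

\section{Other Results}\label{sec:other}

\subsection{Multivariate Golden--Thompson Inequality}

\begin{thm}\label{thm:GT}
For self-adjoint $H_1,\dots,H_m\in\fA$ there is a unitary $U\in\fA$ such that
\[U\exp\Big(\sum_{j=1}^mH_j\Big)U^*\ \preceq\ \int\beta_0(t)\,\Big|\prod_{j=1}^m\exp\Big(\frac{1+it}2H_j\Big)\Big|^2dt .\]
\end{thm}
\begin{proof}
The family $G(z)=\prod_j\exp(zH_j/2)$ is admissible, and $|G(\theta)|^2=1+\theta\sum_jH_j+O(\theta^2)$. Apply Theorem \ref{thm:interp}(ii).
\end{proof}

For matrices, the trace of this inequality is the Golden--Thompson inequality when $m=2$, and Lieb's three-matrix inequality \cite{Lieb} when $m=3$; see \cite{SBT} for the latter identification. The results of \cite{SBT,HKT} and \cite[Section 4]{Huang} bound norms, $k$-traces or partial products of eigenvalues by averages of the same quantities. Theorem \ref{thm:GT} complements them by bounding every single eigenvalue.

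\subsection{Sharpness}

The ranges of exponents cannot be enlarged, even when $F$ is scalar valued. Necessary conditions of this kind are well known \cite{Hiai1,CFL}; we include a short proof adapted to \eqref{eq:F}.

\begin{proposition}\label{prop:range}
Suppose that $F$ is concave (respectively convex) for all $n$ and all vector states $\Phi,\Psi:\mathbf M_n\to\bC$. Then $(p,q,s)$ is in the concave (respectively convex) range.
\end{proposition}
\begin{proof}
On multiples of the identity, $F=x^{ps}y^{qs}$. If this is concave, then $ps,qs\ge0$ and $(p+q)s\le1$. If it is convex, then either $ps,qs\le0$, or one of $ps,qs$ is at least $1$, the other is nonpositive, and $(p+q)s\ge1$.

For $p\neq0$ let $h_v(A)=(v^*A^pv)^{1/p}$, so that $F(A,I)=h_v(A)^{ps}$. The function $h_v$ is positive and homogeneous of order one. Such a function is concave if its superlevel sets are convex, and convex if its sublevel sets are convex. Thus $h_v$ is concave when $F$ is concave, or when $F$ is convex and $ps<0$. It is convex when $F$ is convex and $ps>0$.

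Diagonal matrices show that concavity of all $h_v$ requires $p\le1$, and that convexity requires $p\ge1$. If all $h_v$ are concave and $p<0$, or all are convex and $p\ge1$, then all $h_v^p$ are convex. So $t^p$ is operator convex, which forces $-1\le p\le2$ \cite{Bhatia}. In summary, concavity of all $h_v$ gives $|p|\le1$, and convexity gives $1\le p\le2$. The same applies to $q$, and the claim follows.
\end{proof}

For two points, Corollary \ref{cor:jensen} already gives all the information that there is about eigenvalues. Let $s(p+q)=1$ and $\fA=\mathbf M_d$. Let $\mathcal T$ be the closure of the set of triples
\[\big(\lambda(F(\omega_1)),\,\lambda(F(\omega_2)),\,\lambda(F(\omega_1+\omega_2))\big),\]
taken over all $\omega_1,\omega_2$ and all $\Phi,\Psi$ of the form $K^*(\cdot)K$ with $K$ injective.

\begin{proposition}\label{prop:triples}
If $0<p,q<1$, then $\mathcal T$ is the set of triples $(\lambda(X),\lambda(Y),\lambda(Z))$ with $X,Y\succeq0$ and $Z\succeq X+Y$. If $1\le p\le2$, $-1\le q<0$ and $p+q>0$, then $\mathcal T$ is the set of such triples with $X,Y,Z\succeq0$ and $Z\preceq X+Y$.
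\end{proposition}
\begin{proof}
Both sets are closed, and they contain $\mathcal T$ by Corollary \ref{cor:jensen} and homogeneity. We prove the reverse inclusions.

Let $0<p,q<1$ and $Z\succeq X+Y$. By continuity we may use semidefinite variables. Take $\Phi=\Psi=K^*(\cdot)K$ with $K=(I,I,0)^T\in\bC^{3d\times d}$. Put $R=(Z^p-(X+Y)^p)^{1/p}$, which is defined by (F4), and $w_\pm=(1,\pm t)^T$. Let
\[A_1=X\oplus\big(\tfrac12w_+w_+^*\otimes R\big),\qquad A_2=Y\oplus\big(\tfrac12w_-w_-^*\otimes R\big).\]
Then $A_1+A_2=(X+Y)\oplus R\oplus t^2R$, so $\Phi((A_1+A_2)^p)=Z^p$. As $t\to\infty$,
\[\Phi(A_1^p)=X^p+2^{-p}(1+t^2)^{p-1}R^p\to X^p,\]
and likewise $\Phi(A_2^p)\to Y^p$. Define $B_1,B_2$ in the same way with $q$ in place of $p$. The three values of $F$ then tend to $X,Y,Z$.

In the second case we may assume that $X_1=X$, $X_2=Y$ and $Z$ are invertible. The matrix $N=Z^{1/2}(X+Y)^{-1/2}$ is a contraction. So $A_j=NX_jN^*$ satisfy $A_1+A_2=Z$ and $\lambda(A_j)\le\lambda(X_j)$ entrywise. Choose $\widehat X_j\succeq A_j$ commuting with $A_j$, with $\lambda(\widehat X_j)=\lambda(X_j)$. Put $R_j=A_j^{-p}\widehat X_j^{\,p+q}-A_j^q\succeq0$. Take $\Phi=\mathrm{id}$, $\Psi=K^*(\cdot)K$ with $K=(I,I,I)^T$, and
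\[B_1=A_1\oplus(R_1+t^{-1}I)^{\frac1q}\oplus tI,\qquad B_2=A_2\oplus tI\oplus(R_2+t^{-1}I)^{\frac1q}.\]
As $t\to\infty$ we get $\Psi(B_j^q)\to A_j^{-p}\widehat X_j^{\,p+q}$ and $\Psi((B_1+B_2)^q)\to Z^q$. The three values of $F$ tend to $\widehat X_1,\widehat X_2,Z$.
\end{proof}

\subsection{The role of complete positivity}

For matrices, the inequalities of Theorems \ref{thm:concave} and \ref{thm:convex} extend to decomposable maps $\Phi(A)=\Phi_1(A)+\Phi_2(A^T)$ with $\Phi_1,\Phi_2$ completely positive: use the variable $A\oplus A^T$. The following example, built on a biquadratic form in the spirit of Choi \cite{Choi}, shows that Theorem \ref{thm:convex} does not extend to all positive maps. The function in the example does satisfy the unitary-orbit inequalities of \cite{Zhou}. So supporting affine maps cannot be deduced from those inequalities.

\begin{proposition}\label{prop:positive}
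There are a positive map $\Phi:\mathbf M_4\to\mathbf M_3$ with $\Phi(I)$ invertible, and a point $A_0\succ0$, with the following property for $F(A)=\Phi(A^2)^{1/2}$. No affine map $\Lambda$ satisfies both $\Lambda(A_0)=F(A_0)$ and $\lambda(\Lambda(A))\le\lambda(F(A))$ entrywise for all $A\succ0$.
\end{proposition}
\begin{proof}
\emph{The map.} Let $\alpha=(1,1,-3)^T$ and $R=5I-2J$, where $J$ is the $3\times3$ matrix of ones. The eigenvalues of $R$ are $5,5,-1$, and $R$ is positive definite on each coordinate plane. By compactness there is $\delta>0$ such that every unit vector $\xi\in\bC^3$ with $\xi^*R\xi\le0$ has all $|\xi_i|\ge\delta$. Let $\varepsilon=\delta^2/11$, so that $\varepsilon<1/11$. Writing $Y'$ for the upper left $3\times3$ block of $Y$, we define
\[\Phi(Y)=\diag(Y_{11},Y_{22},Y_{33})+\varepsilon\,(\alpha^TY'\alpha)\,R .\]
Suppose that $Y'=aa^*$ and that $\xi$ is a unit vector. Then $\xi^*\Phi(Y)\xi=\sum_i|a_i\xi_i|^2+\varepsilon|\alpha^Ta|^2\,\xi^*R\xi$. This is nonnegative if $\xi^*R\xi\ge0$, and otherwise it is at least $(\delta^2-11\varepsilon)|a|^2=0$. So $\Phi$ is positive, and $\Phi(I)=I+11\varepsilon R$ is invertible.

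\emph{Reduction to three variables.} For $a\in\Omega=(0,4)^3$ and $\eta>0$ put
\[A_\eta(a)=\begin{pmatrix}\eta I&a\\ a^T&49/\eta\end{pmatrix}\succ0,\qquad b(a)=\alpha^Ta .\]
The upper left block of $A_\eta(a)^2$ is $\eta^2I+aa^T$. As $\eta\to0$, the matrix $F(A_\eta(a))$ therefore tends uniformly to
\[F_*(a)=\big(\diag(a)^2+\varepsilon\,b(a)^2R\big)^{1/2}.\]
Let $a^0=(3,3,2)$, so that $b(a^0)=0$. Suppose that an affine map as in the statement exists at $A_0=A_\eta(a^0)$ for every $\eta$. As functions of $a$, these maps are affine, uniformly bounded above on $\Omega$ for small $\eta$, and bounded at the interior point $a^0$. So a subsequence converges to an affine $\Lambda$ with
\[\Lambda(a^0)=F_*(a^0),\qquad\lambda(\Lambda(a))\le\lambda(F_*(a))\quad(a\in\Omega).\]

\emph{The eigenvalues of $\Lambda$.} Near each point of $\Omega\cap\{b=0\}$ we have $F_*(a)=\diag(a)+O(b^2)$. The function $\trace F_*-\trace\Lambda$ has a minimum at $a^0$, so $\trace\Lambda(a)=a_1+a_2+a_3$. The nonnegative differences $\lambda_j(F_*)-\lambda_j(\Lambda)$ thus have sum $O(b^2)$. Hence the eigenvalues of $\Lambda(a)$ are $a_1,a_2,a_3$ up to $O(b^2)$. It follows that
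\[\det\big(xI-\Lambda(a)\big)-\prod_{i=1}^3(x-a_i)=b(a)^2\,n(x,a),\]
where $n$ is affine, because the left side is a polynomial of degree at most three.

The points $a^{(1)}=(2,1,1)$, $a^{(2)}=(1,2,1)$ and $a^{(3)}=(3,3,2)$ lie in $\Omega\cap\{b=0\}$. In $a^{(k)}$, the two coordinates other than the $k$th are equal. Fix $\rho$ near $1$, let $a$ be $\rho a^{(k)}$ with $t$ added to the $k$th coordinate, and let $x$ be the common value of the other two coordinates. Two eigenvalues of $\Lambda(a)$ are $x+O(t^2)$, so the left side is $O(t^4)$. Since $b(a)=\alpha_kt$, we get $n(x,a)=O(t^2)$. As $n$ is affine, it vanishes for all $t$. Varying $\rho$ shows that $n$ vanishes on the plane $\{(x,a):a_i=x\text{ for }i\ne k\}$. These three planes span $\bR^4$, so $n=0$.

Therefore $\Lambda(1,1,1)=I$. But $F_*(1,1,1)=(I+\varepsilon R)^{1/2}$ has the eigenvalue $\sqrt{1-\varepsilon}<1$, a contradiction.
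\end{proof}

\section*{Appendix}
\begin{appendix}
\renewcommand{\thesection}{\Alph{section}}

\section{From Contractions to Unitaries}

\begin{lemma}\label{lem:app}
Let $F:\cD\to\fA^{++}$ and $C:\cD\to\fA$ be continuous, and let $\Lambda$ be affine. Suppose that $\|C\|\le1$ and $\Lambda\preceq C^*FC$ on $\cD$, and that $\Lambda(\omega_0)=F(\omega_0)$ and $C(\omega_0)=1$. Then for all $\omega\in\cD$ and $\varepsilon>0$ there is a unitary $U\in\fA$ with $\Lambda(\omega)\preceq UF(\omega)U^*+\varepsilon$. If $\fA$ is a finite von Neumann algebra, one can take $\varepsilon=0$.
\end{lemma}
\begin{proof}
In a finite von Neumann algebra, $y=F(\omega)^{1/2}C(\omega)$ can be written as $U^*|y|$ with $U$ unitary. Then $\Lambda(\omega)\preceq y^*y=Uyy^*U^*\preceq UF(\omega)U^*$.

In general, we show that $C(\omega)$ agrees with an invertible element on the part of the space where $\Lambda(\omega)$ is positive. We may assume $\varepsilon\preceq F(\omega_0)$. Put $L=\Lambda(\omega)$, $\omega_\tau=(1-\tau)\omega_0+\tau\omega$ and $C_\tau=C(\omega_\tau)$ for $\tau\in[0,1]$. Choose continuous functions $f,f_1:\bR\to[0,1]$ such that
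\begin{itemize}
\item $f_1=0$ on $(-\infty,\frac\varepsilon3]$ and $f_1=1$ on $[\frac{2\varepsilon}3,\infty)$;
\item $f=0$ on $(-\infty,\frac{2\varepsilon}3]$ and $f=1$ on $[\varepsilon,\infty)$.
\end{itemize}
Let $\chi=f(L)$ and $\chi_1=f_1(L)$. Then $\chi_1\chi=\chi$ and $L\preceq\chi L\chi+\varepsilon$.

Let $m=\max_\tau\|F(\omega_\tau)\|$ and $\eta=\varepsilon/(3m)$. Since $\Lambda(\omega_\tau)=(1-\tau)F(\omega_0)+\tau L$,
\[m\,\chi_1C_\tau^*C_\tau\chi_1\succeq\chi_1\Lambda(\omega_\tau)\chi_1\succeq\tfrac\varepsilon3\,\chi_1^2 .\]
Hence $S_\tau=\chi_1C_\tau^*C_\tau\chi_1+\eta(1-\chi_1^2)\succeq\eta$. The element $N_\tau=S_\tau^{-1}\chi_1C_\tau^*$ satisfies $\|N_\tau\|\le1/\eta$. It also satisfies $N_\tau C_\tau\chi=\chi$, because $S_\tau\chi=\chi_1C_\tau^*C_\tau\chi$. Consequently
\[C_{\tau'}\chi=\big(1+(C_{\tau'}-C_\tau)N_\tau\big)\,C_\tau\chi ,\]
and the first factor is invertible when $\|C_{\tau'}-C_\tau\|<\eta$. Starting from $C_0=1$ and taking finitely many steps, we get $C(\omega)\chi=g\chi$ with $g$ invertible.

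So $y=F(\omega)^{1/2}C(\omega)\chi$ is the limit of the invertible elements $y_k=F(\omega)^{1/2}g(\chi+1/k)$. If $U_k^*$ is the unitary part of $y_k$, then $y_k^*y_k=U_ky_ky_k^*U_k^*$. For large $k$ we obtain
\[L\preceq\chi L\chi+\varepsilon\preceq y^*y+\varepsilon\preceq U_kyy^*U_k^*+2\varepsilon\preceq U_kF(\omega)U_k^*+2\varepsilon .\]
Since $\varepsilon$ can be taken arbitrarily small, the lemma follows.
\end{proof}

\end{appendix}

\end{document}
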